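\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact reparametrization group fixed point for the aging dynamics
of quantum spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study time reparametrizations of the exact mean-field dynamics of quantum
Sherrington-Kirkpatrick models, for any finite spin algebra, at any nonzero
temperature and bath coupling. We prove that when regular aging correlators are
stretched in time, the full Keldysh generating functional converges to that of
a classical, reparametrization covariant stochastic process. Quantum mechanics
enters this fixed point only through the static magnetization curve of one
spin. No expansion in an interaction, in the order parameter or in $1/N$ for
$SU(N)$ is used. For one-component spins the fixed point is exactly that of a
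classical spin glass. For $SU(2)$ and $SU(N)$ spins it has the classical
scaling dimensions, but it is not the fixed point of any classical spin.
\end{abstract}

\maketitle

Disordered magnets such as LiHo$_x$Y$_{1-x}$F$_4$ freeze into a glass at
temperatures where tunneling is still important \cite{Wu}. Their simplest
theoretical counterparts are infinite-range models, either Ising spins in a
transverse field or Heisenberg spins \cite{BrayMoore}. The statics of these
models can now be computed even for $SU(2)$ spins \cite{Kavokine}. A glass ages,
however, and much less is known about the real-time dynamics.

Aging in classical mean-field glasses is described by equations that are
invariant under reparametrizations of time, and by a modified
fluctuation-dissipation theorem (FDT) \cite{CK}. Cugliandolo and Lozano found
the same modified FDT in a quantum spherical model \cite{CL}. Kennett and Chamon
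explained this by introducing the reparametrization group (R$_p$G) \cite{KC}.
They expanded the equations of a soft-spin quantum Sherrington-Kirkpatrick (SK)
model to second order in the quartic coupling $u$, and showed by power counting
that the quantum terms are irrelevant. They also asked whether $SU(2)$ or
$SU(N)$ spins lead to other fixed points. Later work treated rotors \cite{KCY},
the action of short-range models \cite{CKCC}, $SU(N)$ spins at $N=\infty$
\cite{BP}, and the Landau expansion of the transverse-field model \cite{LSD}.

These results rest on a truncation, a solvable limit or power counting. The
glass phase of a spin $\frac12$ has no small parameter, and power counting
cannot remove its Berry phase, which is itself reparametrization invariant.

In this paper we find the limit of the R$_p$G flow for the untruncated problem
and prove convergence to it (Theorem 1). We then ask whether this fixed point
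belongs to a classical model, and find that the answer depends on the spin
algebra (Theorem 2). The limit has the form of the slow-field equation obtained
for classical systems by assuming local equilibrium \cite{SZ,CK2,ABC}. Here
local equilibrium is derived. The closest rigorous result is the isothermal
theorem of Ref.~\cite{ASF}, which concerns a prescribed smooth drive and takes
return to equilibrium as a hypothesis. In a glass the drive is rough and depends
on the past of the quantum spin itself, and the bath is strongly coupled and has
a long memory.

Let us first specify the flow. As in Ref.~\cite{KC}, the correlation and
response are written as a stationary part plus an aging part. A \emph{clock} is
an increasing, continuously differentiable map $t\mapsto\tau(t)$ from $[0,t_f]$
onto a fixed interval $[0,\Theta]$. Given scaling functions $C(\tau,\sigma)$ and
$R(\tau,\sigma)$, with $R=0$ for $\tau<\sigma$, we set
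\begin{equation}
C_{AG}(t,t')=C(\tau(t),\tau(t')),\qquad
R_{AG}(t,t')=\dot\tau(t')\,R(\tau(t),\tau(t')).
\label{eq:orbit}
\end{equation}
A change of clock is an R$_p$G transformation with dimensions $(0,0)$ for $C$
and $(0,1)$ for $R$. The long time limit is
\begin{equation}
\epsilon\equiv\max\dot\tau+\int|d\dot\tau|\to0 .
\end{equation}
This includes the dilations $\tau=t/b$ with $b\to\infty$, simple aging
$\tau=\ln(1+t/t_w)$ with $t_w\to\infty$, and all concave clocks with
$\dot\tau(0)\to0$.

We apply the flow to the following models, with $\hbar=k_B=1$. Each site carries
a $d$-level system with Hamiltonian $H_s$ and Hermitian spin components
$S=(S^1,\dots,S^M)$, coupled linearly to its own oscillator bath at inverse
temperature $\beta<\infty$. The ${\cal N}$ sites interact through
$-\sum_{i<j}J_{ij}S_i\cdot S_j$, with independent Gaussian $J_{ij}$ of variance
$1/{\cal N}$. Our starting point is the standard ${\cal N}\to\infty$ saddle point
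\cite{CL,BP}. It describes one spin in a Gaussian environment, whose two-point
function is that of the bath plus $\langle S^a(t)S^b(t')\rangle$.

The stationary part $G_{ST}$ of the spin correlator obeys the quantum FDT. We
therefore combine it with the bath into a single thermal oscillator field
$\phi$, with Hamiltonian $H_B$ and
\begin{equation}
\langle\phi^a(t)\phi^b(0)\rangle=G^{ab}(t)
=\int\frac{d\omega}{2\pi}e^{-i\omega t}\hat G^{ab}(\omega),\qquad
\hat G(-\omega)=e^{-\beta\omega}\hat G(\omega)^T .
\end{equation}
In a static field $h$ the spin and $\phi$ have the Hamiltonian
\begin{equation}
H(h)=H_s-(h+\phi)\cdot S+H_B .
\end{equation}
Let $S_\pm$ be the spin on the two Keldysh branches, $S_c=(S_++S_-)/2$ and
$S_q=S_+-S_-$. With a slow applied field $f(\tau)$ and a source $\lambda(\tau)$,
the exact single-site generating functional is
\begin{equation}
{\cal F}[f,\lambda]=\Big\langle\exp\Big\{i\!\int\! dt\,f\cdot S_q
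+i\!\int\! d\tau\,\lambda\cdot S_c
+\!\iint\! dt\,dt'\,S_q(t)\cdot\big[iR_{AG}S_c(t')-\tfrac12C_{AG}S_q(t')\big]
\Big\}\Big\rangle .
\label{eq:F}
\end{equation}
The brackets denote the contour-ordered average for evolution with $H(0)$,
starting from any spin state times the thermal state of $H_B$. Since $S$ is
bounded, the expansion of the exponential converges absolutely. The dynamical
equations state that the correlation and response computed from
Eq.~(\ref{eq:F}) equal those that were put in.

We make three assumptions.

(i) Only multiples of the identity commute with $H_s$ and all the $S^a$. This
holds for an Ising spin in a nonzero transverse field, and for the generators of
$SU(N)$ in any irreducible representation.

(ii) $\int(1+\omega^2)\Tr\hat G\,d\omega<\infty$, and on each bounded frequency
interval $\hat G$ is bounded below by a positive multiple of the identity. An
Ohmic or sub-Ohmic bath of any strength, with an exponential cutoff, supplies
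this lower bound. An integrable divergence at $\omega=0$ is allowed, so $G_{ST}$
may decay with an arbitrarily small power of time.

(iii) On the closed triangle $0\le\sigma\le\tau\le\Theta$, $C$ is twice and $R$
is once continuously differentiable. For some $c_0>0$, the symmetric kernel
$C(\tau,\sigma)-c_0[1+\min(\tau,\sigma)]\openone$ is positive semidefinite.

We call such scaling functions \emph{regular}. Condition (iii) gives $C$ a
linear cusp on the diagonal. It holds for any finite positive sum of
exponentials $e^{-\gamma|\tau-\sigma|}$, and every continuous covariance and
response is a uniform limit of regular ones. No FDT relation between $C$ and $R$
is assumed.

The fixed point is built from the static quantities
\begin{equation}
Z(h)=\frac{\Tr e^{-\beta H(h)}}{\Tr e^{-\beta H_B}},\qquad
m(h)=\langle S\rangle_h=\beta^{-1}\nabla\ln Z(h),
\end{equation}
where $\langle\cdots\rangle_h$ is the equilibrium average for $H(h)$. Both $m$
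and $\nabla m$ are bounded, because $S$ is.

\medskip
\emph{Theorem 1. Assume (i)--(iii). Let $f$ be continuously differentiable and
$\lambda$ continuous. Let $\xi$ be a centered Gaussian process with covariance
$C$, and let $h$ be the unique solution of}
\begin{equation}
h(\tau)=f(\tau)+\xi(\tau)+\int_0^\tau d\sigma\,R(\tau,\sigma)\,m(h(\sigma)).
\label{eq:slow}
\end{equation}
\emph{Then, along every sequence of clocks with $\epsilon\to0$,}
\begin{equation}
{\cal F}[f,\lambda]\to{\cal F}_*[f,\lambda]
=\E\exp\Big\{i\int_0^\Theta d\tau\,\lambda(\tau)\cdot m(h(\tau))\Big\},
\label{eq:limit}
\end{equation}
\emph{together with all directional derivatives in $f$ and $\lambda$. Moreover,
at a fixed time difference $r\ge0$ and after smearing in $\tau$,
$\langle S^a(t+r)S^b(t)\rangle\to\E\langle S^a(r)S^b(0)\rangle_{h(\tau)}$.}
\medskip

The dynamical equations therefore flow to
\begin{align}
C(\tau,\sigma)&=\E\,m(h(\tau))\,m(h(\sigma))^T,\label{eq:fpC}\\
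R(\tau,\sigma)&=\frac{\delta\,\E\,m(h(\tau))}{\delta f(\sigma)}
\qquad(\tau>\sigma),\label{eq:fpR}\\
G_{ST}(r)&=\E\big[\langle S(r)S(0)^T\rangle_{h}-m(h)m(h)^T\big]_{h=h(\tau)},
\end{align}
evaluated at $f=0$. The derivative in Eq.~(\ref{eq:fpR}) also has a contact term
$\E\nabla m(h(\tau))\,\delta(\tau-\sigma)$, which is the stationary
susceptibility. The clock does not appear in these equations, and a further
reparametrization of $\tau$ leaves $R\,d\sigma$ and $\lambda\,d\tau$ unchanged.
Thus ${\cal F}_*$ is an R$_p$G fixed point. In a correlator of any order, each
leg $S_c$ has dimension 0 and each leg $S_q$ has dimension 1. The whole
difference ${\cal F}-{\cal F}_*$ is irrelevant.

The proof has four steps. We show that time averages of the spin do not
fluctuate in equilibrium, and we replace the aging kernels by classical noise.
We then bound the relative entropy of the driven state uniformly in the clock,
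which transfers the equilibrium statement to that state. Finally we take the
limit. Below, $c$ denotes constants that do not depend on the clock.

Two estimates will be used more than once. Let $\rho$ and $\gamma$ be states
with relative entropy $D=D(\rho\|\gamma)$, and let $0\le P\le1$. Monotonicity of
$D$ under the measurement $\{P,1-P\}$ \cite{OP} gives
\begin{equation}
\rho(P)\le\frac{D+\ln2}{\ln[1/\gamma(P)]}.
\label{eq:ent}
\end{equation}
Next, let $A^a$ be Hermitian spin matrices. The imaginary-time Dyson series,
Wick's theorem and the bound $|G^{ab}(-ir)|\le\Tr G(0)$ for $0\le r\le\beta$
give
\begin{equation}
\Tr e^{-\beta H_B+\phi\cdot A}\le
d\,\exp\Big[\tfrac12\Tr G(0)\big(\textstyle\sum_a\|A^a\|\big)^2\Big]
\Tr e^{-\beta H_B}.
\label{eq:wick}
\end{equation}
If $\ell(h)$ is the largest eigenvalue of $h\cdot S$, it follows that
\begin{equation}
c^{-1}e^{\beta\ell(h)}\le Z(h)\le c\,e^{\beta\ell(h)} .
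\label{eq:Zbound}
\end{equation}
The upper bound uses $h\cdot S\le\ell(h)$ and Eq.~(\ref{eq:wick}). The lower
bound is the Gibbs variational principle, with the top eigenvector of $h\cdot S$
times the thermal state of $H_B$ as trial state.

\emph{The first step} is to show that, for each $h$ and each bounded observable
$A$,
\begin{equation}
\lim_{L\to\infty}\langle A_L^\dagger A_L\rangle_h=0,\qquad
A_L\equiv\frac1L\int_0^Ldt\,\alpha_t(A)-\langle A\rangle_h ,
\label{eq:erg}
\end{equation}
where $\alpha_t$ is the Heisenberg evolution with $H(h)$. Ergodicity of this
kind is familiar at weak coupling or weak tunneling \cite{JP,KMS}. For us it is
only a tool. We include a proof suited to (ii), which uses the incoming and
outgoing fields of Ref.~\cite{GC}.

We work in the thermal representation of the bath, whose von Neumann algebra has
trivial center \cite{AW}. Let $\mathfrak M$ be the algebra of spin and bath, and
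let $\Omega_0$ represent their uncoupled thermal state. For a linear coupling
with the moment bound in (ii), $\alpha_t$ acts on $\mathfrak M$, and
$\langle\cdots\rangle_h$ is an invariant state represented by a vector $\Omega$
\cite{DJP}. Both vectors are separating. Hence a bounded sequence in
$\mathfrak M$ converges strongly as soon as it converges on one of them. By the
mean ergodic theorem, the time average of $A$ then converges strongly to an
$\alpha$-invariant element of $\mathfrak M$. It suffices to show that every
invariant $Q\in\mathfrak M$ is a number.

Let $v(t)\in\mathbb R^M$ have a smooth Fourier transform $\hat v$ with compact
support away from $\omega=0$. By (ii) there is a Hermitian field $p_v$, linear
in the oscillators and of finite variance, such that $i[p_v,\phi(t)]=v(t)$ for
the freely evolving $\phi(t)$. The unitaries $W_v=e^{ip_v}$ generate the bath
algebra. The displaced state $W_v\Omega_0$ has relative entropy
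\begin{equation}
D_v=\beta\int_0^\infty\frac{d\omega}{2\pi}\,
\frac{\omega}{1-e^{-\beta\omega}}\,\hat v^\dagger\hat G^{-1}\hat v
\end{equation}
with respect to $\Omega_0$, namely $\beta$ times the displacement energy.

Suppose that $D_{v_n}$ is bounded and that $[p_{v_n},p_v]\to0$ for each fixed
$v$. We claim that
\begin{equation}
[B,W_{v_n}]\to0\quad\text{strongly, for every }B\in\mathfrak M .
\label{eq:central}
\end{equation}
This holds in norm for any finite sum $B'$ of spin matrices times $W_v$'s. By
Kaplansky's density theorem we can choose $B'$ with $\|B'\|\le\|B\|$ and
$\|(B-B')\Omega_0\|$ arbitrarily small. Equation~(\ref{eq:ent}) then makes
$\|(B-B')W_{v_n}\Omega_0\|$ small uniformly in $n$. So
$[B,W_{v_n}]\Omega_0\to0$, which proves the claim.

Equation~(\ref{eq:central}) applies to the translates $v(\cdot+t)$ as
$t\to\pm\infty$, by the Riemann-Lebesgue lemma. It also applies to the dilations
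$v_n(t)=v(t/n)/n$. Their Fourier supports shrink to $\omega=0$, and
$D_{v_n}=O(1/n)$ by (ii).

The Heisenberg equation gives
\begin{equation}
\alpha_t\big(p_{v(\cdot+t)}\big)=p_v+\int_0^tdt'\,v(t')\cdot\alpha_{t'}(S).
\end{equation}
The integral converges in norm as $t\to\pm\infty$. Call the resulting fields
$p_v^\pm$. Since $Q$ and the state $\Omega$ are invariant,
\[
\big\|[Q,\alpha_t(W_{v(\cdot+t)})]\Omega\big\|
=\big\|[Q,W_{v(\cdot+t)}]\Omega\big\|\to0 .
\]
Thus $Q$ commutes with $p_v^+$ and $p_v^-$, and hence with their difference
$\int dt\,v(t)\cdot\alpha_t(S)$. The bounded function $[Q,\alpha_t(S^a)]$
therefore has its Fourier transform supported at $\omega=0$, so it is a constant
$B^a$. From $[Q,p_v^+]=0$ we get $[Q,p_v]=-B\cdot\int_0^\infty v\,dt$.

Now choose $v$ along the axis $a$ with $\int_0^\infty v^a\,dt=1$. Its dilations
have the same integral, so
\begin{equation}
W_{v_n}^\dagger QW_{v_n}-Q
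=-i\int_0^1d\theta\,W_{\theta v_n}^\dagger B^aW_{\theta v_n}.
\end{equation}
By Eq.~(\ref{eq:central}) the left side tends to zero and the right side to
$-iB^a$. Hence $B^a=0$, and $Q$ commutes with all $S^a$ and all $p_v$. As the
bath algebra has trivial center, $Q$ is a spin matrix. Its invariance gives
$[H_s,Q]=0$, and by (i) it is a number. This proves Eq.~(\ref{eq:erg}).

\emph{The second step} represents the aging kernels by complex noise, in the
manner of Stockburger and Grabert \cite{SG}. Define
$(RR^T)(\tau,\sigma)=\int d\sigma'R(\tau,\sigma')R(\sigma,\sigma')^T$. For a
vector measure $\mu$, put $n(\sigma)=\mu([\sigma,\Theta])$. Integration by parts
gives
\[
\int R(\tau,\sigma)^T\mu(d\tau)=R(\sigma,\sigma)^Tn(\sigma)
+\int_\sigma^\Theta d\tau\,\partial_\tau R(\tau,\sigma)^Tn(\tau).
\]
Since $\int|n|^2=\iint\min(\tau,\sigma)\,\mu(d\tau)\cdot\mu(d\sigma)$, this shows
that $RR^T\le c\min(\tau,\sigma)$ as kernels. By (iii) we can fix $\kappa$ so
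large that
\begin{equation}
C_1\equiv C-\kappa^{-2}RR^T\ge\tfrac12c_0[1+\min(\tau,\sigma)].
\label{eq:C1}
\end{equation}
Let $\xi_1$ be a centered Gaussian process with covariance $C_1$. Let $Y$ and
$Y'$ be standard Brownian motions in $\tau$, with all three independent. Until
the end of the proof, $h$ denotes the Gaussian field
\begin{equation}
h(\tau)=f(\tau)+\xi_1(\tau)+\kappa^{-1}\int_0^\tau R(\tau,\sigma)\,dY(\sigma).
\label{eq:href}
\end{equation}

Put $\zeta_\pm=Y\pm iY'$. Then $h$ has covariance $C$, while
$\E[h(\tau)\,\kappa\,d\zeta_+(\sigma)^T]=R(\tau,\sigma)d\sigma$ and
$\E[d\zeta_+d\zeta_+^T]=0$. By Wick's theorem, the average of
$\exp\{i\int dt\,h\cdot S_q+\kappa\int S_c\cdot d\zeta_+\}$ reproduces the terms
containing $f$, $C_{AG}$ and $R_{AG}$ in Eq.~(\ref{eq:F}). Therefore
\begin{gather}
{\cal F}=\E\,z(\Theta),\qquad z=\langle\psi_-|\psi_+\rangle,\\
d\psi_\pm=-iH(h)\psi_\pm\,dt
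+\tfrac12S\cdot(\kappa\,d\zeta_\pm\pm i\lambda\,d\tau)\,\psi_\pm ,
\label{eq:sde}
\end{gather}
where both vectors start from a purification of the initial state. The It\^o and
Stratonovich forms agree, because $d\zeta_\pm^a\,d\zeta_\pm^b=0$.

It is convenient to add to the noise term a component
$S^0=[s^2-\sum_{a\ge1}(S^a)^2]^{1/2}$, with $s$ large enough. It has its own
independent noise $\zeta^0_\pm$ and no field or source. Since $\zeta_+^0$
contracts with nothing, ${\cal F}$ is unchanged, and now
$\sum_{a\ge0}(S^a)^2=s^2$. We write $m^0=\langle S^0\rangle_h$.

The first term in Eq.~(\ref{eq:sde}) is unitary, and the others have bounded
coefficients in the time $\tau$. All moments of $\|\psi_\pm\|$ are therefore
bounded uniformly in the clock. It\^o's formula gives
\begin{equation}
dz=\langle\psi_-|S|\psi_+\rangle\cdot(\kappa\,d\zeta_++i\lambda\,d\tau).
\label{eq:dz}
\end{equation}

We shall also need the decomposition
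\begin{equation}
dh=b\,d\tau+\text{martingale},\qquad\E|b|^2\le c .
\label{eq:drift}
\end{equation}
For the first and last terms of Eq.~(\ref{eq:href}) this follows by
differentiation. For $\xi_1$, consider a linear functional of its past up to
time $\tau$, $\Lambda=a\cdot\xi_1(0)+\sum_ka_k\cdot\Delta_k\xi_1$, with
increments over disjoint intervals of length $\delta_k$.
Equation~(\ref{eq:C1}) gives
$\E\Lambda^2\ge\frac12c_0(|a|^2+\sum_k|a_k|^2\delta_k)$. Off the diagonal,
$\partial_\tau C_1$ and $\partial_\tau\partial_\sigma C_1$ are bounded, so
\[
\big|\E\,\Lambda\,[\xi_1(\tau+\delta)-\xi_1(\tau)]\big|
\le c\,\delta\Big(|a|+\sum_k|a_k|\delta_k\Big)\le c\,\delta\,(\E\Lambda^2)^{1/2}.
\]
Gaussian conditional means are linear. Hence the conditional mean of the
increment has $L^2$ norm at most $c\delta$. A weak limit of these means divided
by $\delta$ supplies the drift in Eq.~(\ref{eq:drift}).

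\emph{The third step} is the entropy bound, a form of the second law with
measurement and feedback \cite{SU}. For this step we replace the bath by
finitely many oscillators, each cut off at a high level, so that all operators
are matrices. The level cutoff decreases the left side of Eq.~(\ref{eq:wick}),
and we take it high enough to change $\Tr e^{-\beta H_B}$ by less than a factor
of two. Equations~(\ref{eq:wick}) and (\ref{eq:Zbound}) then hold with constants
independent of the cutoffs.

Let $\rho$ be $e^{-\kappa^2s^2\tau/2}$ times the density matrix of spin and bath
in $\psi_+$. From Eq.~(\ref{eq:sde}),
\begin{equation}
d\rho=-i[H(h),\rho]\,dt+\tfrac i2[\lambda\cdot S,\rho]\,d\tau
-\tfrac{\kappa^2}4\sum_a[S^a,[S^a,\rho]]\,d\tau
+\tfrac\kappa2\big(S\rho\cdot d\zeta_++\rho S\cdot d\zeta_-\big).
\label{eq:rho}
\end{equation}
The weight $w=\Tr\rho$ has mean one and bounded moments. Let $\gamma_h$ be the
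Gibbs state of $H(h)$, and define
\begin{equation}
D(\tau)=\E\Tr\rho\,(\ln\rho-\ln\gamma_h)
=\E\Tr\rho\ln\rho+\beta\,\E\Tr\rho H(h)+\E\,w\ln Z(h)+\ln\Tr e^{-\beta H_B}.
\label{eq:D}
\end{equation}
This is the relative entropy of two normalized states of the noise and the
quantum system taken together. The product initial state has $D(0)\le c$. The
third term on the right is bounded by Eq.~(\ref{eq:Zbound}), and the fourth is
constant. It remains to control the growth of the first two.

In a step $\delta$ of the slow time, $\rho$ is conjugated by unitaries, which do
not change its spectrum, and by
$K=(1+\kappa^2s^2\delta/2)^{-1/2}(1+\kappa S\cdot\Delta\zeta_+/2)$. Put
$T=K^\dagger K$. Because $\sum_a(S^a)^2=s^2$, the averages over $\Delta\zeta_+$
are $\E T=1$ and $\E T^2=1+O(\delta)$. The matrix $K\rho K^\dagger$ has the same
spectrum as $\rho'=\rho^{1/2}T\rho^{1/2}$. Applying $\ln x\le x-1$ to ratios of
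eigenvalues, we find
\begin{equation}
\Tr\rho'(\ln\rho'-\ln\rho)\le\Tr(\rho'^2\rho^{-1}-\rho')\le\Tr\rho\,(T^2-T),
\end{equation}
with the inverse taken on the support of $\rho$. The average of $\rho'$ is
$\rho$, so $\E\Tr\rho\ln\rho$ grows by at most $c\delta$ per step. As
$\delta\to0$, its total growth is at most $c\tau$.

For the energy, the first term of Eq.~(\ref{eq:rho}), which is the only one that
contains the clock, drops out. It\^o's formula leaves three contributions. The
work $-\E\Tr(\rho S)\cdot dh$ is at most $c\,d\tau$ by Eq.~(\ref{eq:drift}). The
covariation of $\Tr\rho S$ with $h$ comes only from $Y$, and its mean is also at
most $c\,d\tau$. The last contribution is $\E\Tr\rho V\,d\tau$, where
\[
V=\tfrac i2[H(h),\lambda\cdot S]-\tfrac{\kappa^2}4\sum_a[S^a,[S^a,H(h)]].
\]
Since $H_B$ commutes with the spin, $V=A^0+\phi\cdot A$ for spin matrices with
$\|A^0\|\le c(1+|h|)$ and $\|A^a\|\le c$. The Gibbs variational principle and
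Eqs.~(\ref{eq:wick}) and (\ref{eq:Zbound}) give
\begin{equation}
\E\Tr\rho V\le D+\ln\E\Tr e^{\ln\gamma_h+V}
\le D+\ln\E\,e^{c(1+|h|)}\le D+c .
\end{equation}
Altogether $D(\tau)\le c+c\int_0^\tau D\,d\sigma$. Gronwall's inequality yields
$D(\tau)\le c$, uniformly in the clock and in the cutoffs.

Now take $A=S^a$ in Eq.~(\ref{eq:erg}), with the field frozen at the value
$h(\tau)$. Equation~(\ref{eq:ent}) with $P=A_L^\dagger A_L/4s^2$ gives
\begin{equation}
\E\|A_L\psi_+(\tau)\|^2\le\frac{c}{\ln[1/\eta_L(\tau)]},\qquad
\eta_L(\tau)=\frac{\E\langle A_L^\dagger A_L\rangle_{h(\tau)}}{4s^2}.
\label{eq:local}
\end{equation}
At fixed clock and fixed $L$, both averages are spin correlators over a finite
time. They converge when the level cutoff is removed. They are then convergent
Dyson series that involve the bath only through $G$ at bounded real and
imaginary times, so they also converge in the continuum limit. Thus
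Eq.~(\ref{eq:local}) holds for the original bath. The law of $h(\tau)$ does not
depend on the clock, and $\eta_L(\tau)\to0$ by Eq.~(\ref{eq:erg}) and dominated
convergence.

\emph{The last step} is to take the limit in Eq.~(\ref{eq:dz}). Let
$e^a=\langle\psi_-|S^a-m^a(h)|\psi_+\rangle$. During a time $r\le L$ the clock
advances by at most $\epsilon L$. Duhamel's formula then shows that
$\psi_\pm(t+r)$ differs from $e^{-iH(h(\tau))r}\psi_\pm(t)$ by at most
$c(1+L)\sqrt{\epsilon L}$ in root mean square. As $m$ is Lipschitz,
\begin{equation}
\E\Big|\frac1L\int_0^Ldr\,e^a(t+r)-\langle\psi_-(t)|A_L|\psi_+(t)\rangle\Big|
\le c(1+L)\sqrt{\epsilon L}.
\label{eq:window}
\end{equation}
For a smooth test function $g(\tau)$, the weight $g\dot\tau$ has supremum and
total variation $O(\epsilon)$. Replacing $e^a$ by its window average in
$\int dt\,g\dot\tau\,e^a$ therefore costs $O(\epsilon L)$. With
Eqs.~(\ref{eq:local}) and (\ref{eq:window}) we obtain
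\begin{equation}
\limsup_{\epsilon\to0}\E\Big|\int d\tau\,g\,e^a\Big|
\le c\int d\tau\,|g|\min\big\{1,[\ln(1/\eta_L)]^{-1/2}\big\},
\label{eq:weak}
\end{equation}
and the right side vanishes as $L\to\infty$. Since $e^a$ is bounded in $L^2$ of
noise and slow time, it tends to zero weakly in that space.

The process $z$ is adapted and bounded in the same space. It\^o integration is a
bounded linear map on adapted processes, so it is weakly continuous. By
Eq.~(\ref{eq:dz}), every weak limit $z_*$ of $z$ solves
$dz_*=z_*\,m(h)\cdot(\kappa\,d\zeta_++i\lambda\,d\tau)$ with $z_*(0)=1$. The
unique solution is $z_*=\exp\int m\cdot(\kappa\,d\zeta_++i\lambda\,d\tau)$, and
the integrated form of Eq.~(\ref{eq:dz}) gives $z(\Theta)\to z_*(\Theta)$
weakly. The field $h$ is independent of $Y'$ and $\zeta^0_+$. Averaging over
these, we find
\begin{equation}
{\cal F}\to\E\exp\Big\{\kappa\int m\cdot dY-\frac{\kappa^2}2\int|m|^2d\tau
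+i\int\lambda\cdot m\,d\tau\Big\},
\end{equation}
where only the components $a\ge1$ remain. By Girsanov's theorem \cite{RY}, the
first two terms replace $dY$ by $dY+\kappa\,m(h)\,d\tau$ and leave the law of
$\xi_1$ unchanged. This turns Eq.~(\ref{eq:href}) into Eq.~(\ref{eq:slow}), and
proves Eq.~(\ref{eq:limit}).

To obtain the derivatives, restrict $f$ and $\lambda$ to finite-dimensional
spaces. Then ${\cal F}$ is an entire function of their amplitudes, locally
bounded uniformly in the clock. For $\lambda$ this follows from the moment
bounds on Eq.~(\ref{eq:sde}). For $f$, Eq.~(\ref{eq:C1}) shows that $f$ is an
admissible Cameron-Martin shift of $\xi_1$. All dependence on $f$ can thus be
moved into an exponential of a Gaussian variable multiplying $z(\Theta)$.
Vitali's theorem now gives convergence of all derivatives.

For the last statement of the theorem, set $\lambda=0$. The evolution after the
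later of the two spin insertions drops out, because the overlap is then a
martingale. By the Duhamel estimate, the correlator is
$\E\langle\psi_-|A|\psi_+\rangle+o(1)$ with $A=\alpha_r(S^a)S^b$. This $A$ is
bounded, and both $A$ and $\langle A\rangle_h$ are Lipschitz in $h$. The
argument from Eq.~(\ref{eq:local}) to Eq.~(\ref{eq:weak}) applies to it, and
gives the smeared limit $\E\,z_*\langle A\rangle_h$. Girsanov's theorem
completes the proof of Theorem 1.

\medskip
The classical form of the modified FDT can now be seen without any expansion. As
an example, take $C=q_0+\Delta e^{-|\tau-\sigma|}$ and
$R=\beta X\,\partial_\sigma C$ for $\tau>\sigma$, both proportional to the unit
matrix. Let $\xi_0$ be the static part of $\xi$. Equation~(\ref{eq:slow}) says
that $y=h-f-\xi_0$ obeys
\begin{equation}
dy=-\Delta\nabla U\,d\tau+\sqrt{2\Delta}\,d\tilde Y,\qquad
U=\frac{|y|^2}{2\Delta}-X\ln Z(y+\xi_0+f),
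\end{equation}
with $\tilde Y$ a Brownian motion. This diffusion is reversible with respect to
$e^{-U}$, and a small field changes $U$ by $-\beta X\,m\cdot f$. Once the
diffusion is stationary, the ordinary FDT for it shows that the right side of
Eq.~(\ref{eq:fpR}) equals $\beta X\partial_\sigma$ of the right side of
Eq.~(\ref{eq:fpC}). This is the mechanism found for classical systems in
Ref.~\cite{CK2}. By Theorem 1 it operates for every spin algebra.

The SK model is expected to need a continuous hierarchy of such scales
\cite{CK}. If one adopts the usual ultrametric construction for
Eq.~(\ref{eq:slow}) \cite{Sommers,ABC}, which we do not prove, one obtains for
$M=1$
\begin{equation}
X[C]=\frac{\E\,(m_C'')^2}{2\beta\,\E\,(m_C')^3}
\simeq\frac{m'''(0)^2}{2\beta\,m'(0)^3}\,C .
\end{equation}
Here $m_C$ solves Parisi's equation with the quantum curve $m$ as boundary
value, and the last form holds near the transition. This has the structure of
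the linear law of Ref.~\cite{KC}, with $u$ replaced by the full static four-spin
vertex.

We now turn to the question of other fixed points. A classical spin
$x\in\mathbb R^M$ at inverse temperature $\beta'$ leads to Eq.~(\ref{eq:slow})
with \cite{ABC}
\begin{equation}
m(h)=\frac1{\beta'}\nabla\ln\int e^{\beta'h\cdot x}\,\nu(dx).
\label{eq:classical}
\end{equation}
The positive measure $\nu$ contains the on-site potential and the Gaussian
factor produced by the stationary bath. The functional ${\cal F}_*$ determines
$m$, since at $\tau=0$ it gives the Gaussian convolution $\E\,m(f(0)+\xi(0))$.
So ${\cal F}_*$ is the fixed point of a classical spin exactly when $m$ has the
form (\ref{eq:classical}). Let ${\cal K}\subset\mathbb R^M$ be the compact convex
set of expectation values of $S$ in all spin states.

\medskip
\emph{Theorem 2. (a) If $M=1$, Eq.~(\ref{eq:classical}) holds with
$\beta'=\beta$ and a compactly supported $\nu$. (b) If ${\cal K}$ is not a
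polytope, Eq.~(\ref{eq:classical}) fails for every $\nu$ and every
$0<\beta'<\infty$, whatever $H_s$ and $G$ are. This is the case for Heisenberg
and XY spins of any finite size, and for $SU(N)$ spins in any nontrivial
irreducible representation.}
\medskip

Part (a) follows from Stahl's theorem \cite{Stahl}, formerly the
Bessis-Moussa-Villani conjecture. It states that for Hermitian matrices $A$ and
$B$, the function $\Tr e^{A+rB}$ is the Laplace transform of a positive measure
supported in the convex hull of the spectrum of $B$. With the bath cut off as in
the third step, this gives $Z(h)=\int e^{\beta hx}\nu(dx)$ with $\nu$ supported
in $[-\|S\|,\|S\|]$. The total masses $Z(0)$ are bounded. A subsequence of these
measures therefore converges weakly as the cutoffs are removed, and the limit
represents $Z(h)$.

For part (b), suppose that Eq.~(\ref{eq:classical}) holds. Then
$\int e^{\beta'h\cdot x}\nu(dx)$ is proportional to $Z(h)^{\beta'/\beta}$, and
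Eq.~(\ref{eq:Zbound}) gives
\begin{equation}
c^{-1}\le\int e^{\beta'[h\cdot x-\ell(h)]}\,\nu(dx)\le c
\qquad\text{for all }h .
\end{equation}
Since $\ell(h)=\max_{x\in{\cal K}}h\cdot x$, the upper bound confines $\nu$ to
${\cal K}$. Send $h$ to infinity along a direction $n$. By dominated
convergence, the face $\{x\in{\cal K}:n\cdot x=\ell(n)\}$ has mass at least
$c^{-1}$. In particular, each exposed point of ${\cal K}$ is an atom of at least
this mass. As $\nu$ is finite, there are finitely many exposed points. They are
dense among the extreme points by Straszewicz's theorem, so ${\cal K}$ is a
polytope.

For Heisenberg or XY spins, ${\cal K}$ is a ball or a disk. For $SU(N)$, it is
invariant under the adjoint action of a connected group, which would have to fix
each vertex of a polytope. That action fixes no nonzero vector. This proves
Theorem 2.

\medskip
For a free spin, part (b) reflects the familiar difference between the Brillouin
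and Langevin functions, and the negativity of the joint Wigner distribution of
noncommuting observables \cite{SW}. The theorem shows that neither the bath nor
the other spins can remove this difference, however strong the coupling.

The resulting picture is that the slow local field of a quantum spin glass is a
classical random variable, and that the spin stays in quantum equilibrium with
it. For the transverse-field Ising glass, the description ``renormalized
classical'' proposed in Ref.~\cite{KC} is exact: a classical soft spin at the
same temperature has the same functional ${\cal F}_*$. For $SU(2)$ and $SU(N)$
spins, the Berry phase changes neither the scaling dimensions nor the form of
Eq.~(\ref{eq:slow}). It survives in the function $m(h)$, and places the fixed
point outside the family generated by classical spins.

Like the original R$_p$G argument, Theorem 1 concerns the flow of the dynamical
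equations on correlators of the form (\ref{eq:orbit}). It does not show that the
solution after a quench takes this form, and it does not select the clock or
exclude fixed points with other scaling dimensions. Ultrametric correlators, and
scaling functions with infinite slope on the diagonal, are reached only as
limits of regular ones taken after $\epsilon\to0$. Soft spins and rotors are
covered when restricted to finitely many levels obeying (i). The proof also uses
$\beta<\infty$ in an essential way, so zero temperature is the natural place to
look for aging with different scaling dimensions.

\end{document}
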